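# Spectral asymptotics for many-particle density matrices of Coulomb systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the $K$-particle reduced density matrix of a bound state $\psi$ of an atom or molecule with $N$ electrons. For $K=1$, its eigenvalues $\lambda_j$ obey Sobolev's $j^{-8/3}$ law. For $2\le K\le N-2$, upper bounds are known, with an exponent that deteriorates as the number of particles grows. We show for all $K$ and $N$ that
$$\lambda_j\sim \bigl(A\,j^{-1}\log^{r-1}j\bigr)^{8/3},\qquad 0<A<\infty .$$
Here $r$ is the largest number of disjoint pairs, each joining one of the $K$ particles to one of the others, that can coalesce without $\psi$ vanishing identically. The constant $A$ is an integral of the trace of a power of an operator-valued symbol. In the remaining case $r=0$ we show that $\sum\lambda_j^{3/8}<\infty$.

## Introduction

Many-electron wave functions are commonly studied through their reduced density matrices. Let $\psi(x,y)$ be a bound state of an atom or molecule with $N$ electrons, where $x$ collects $K$ of the positions and $y$ the other $N-K$. The $K$-particle density matrix is the operator $\Gamma$ with kernel
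$$\Gamma(x,\tilde x)=\int\psi(x,y)\,\psi(\tilde x,y)^*\,dy. \tag{i}$$
Its eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ determine how well $\psi$ can be approximated by sums of products $u(x)v(y)$. The case $K=2$ is of particular interest, since the two-particle matrix determines the energy.

For $K=1$ the decay of the eigenvalues is understood. After work in quantum chemistry (cf. Cioslowski and Prątnicki [CP19]), Sobolev [S22] proved that
$$j^{8/3}\lambda_j\to A^{8/3}\quad\text{for }j\to\infty, \tag{ii}$$
building on Birman and Solomyak [BS70]. Fournais and Sobolev [FS25] obtained the order $j^{-10/3}$ for states that vanish when two electrons meet. For $2\le K\le N-2$, the best result known to us is the estimate of Hearnshaw [H24],
$$\lambda_j\le Cj^{-1-7/(3\mu)},\qquad \mu=\min\{K,N-K\}. \tag{iii}$$
The exponent in (iii) is at most $13/6$, and it tends to the trivial value $1$ for large $\mu$.

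In this paper we determine the true order and the leading coefficient. The exponent is $8/3$ for every $K$, and simultaneous collisions of several pairs contribute a logarithm:
$$\lambda_j\sim\bigl(A\,j^{-1}\log^{r-1}j\bigr)^{8/3},\qquad 0<A<\infty . \tag{iv}$$
Here $r\le\mu$ counts the pairs, and (iv) holds whenever $r\ge1$. For $r=0$ we prove faster decay, but we do not find its exact order.

The strategy is the one used by Grubb [G14] for nonsmooth singular Green operators. There, as here, Sobolev embeddings give an exponent governed by too large a dimension. She expands the operator in a series of terms passing through a manifold of lower dimension, and sums the series in a weak Schatten quasinorm. Finite sections are reduced to matrix pseudodifferential operators, rough symbols are replaced by smooth ones, and a perturbation lemma carries the asymptotics to the limit.

Her expansion, in Laguerre functions, rests on smoothness in the normal variable. The function $\psi$ is singular in all its variables, so we must obtain an expansion from the Schrödinger equation itself. This is the main new step (Theorem 3.5). It uses three earlier ideas:

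- the removal of the cusps by an exponential factor, as in [HHS01];
- weighted $L_1$-norms of the Fourier transform of $\psi$, as in Yserentant [Y25];
- regularity measured by sums of tensor products, as in [DDGS16].

Logarithms in the spectra of exact tensor products are well known, cf. [KNN08].

*Contents.* Section 1 gives the setting and the main theorem. Section 2 treats weak Schatten classes with a logarithm, and proves asymptotics for model kernels. In Section 3 we separate the variables $x$ and $y$ in the wave function. Section 4 contains the upper estimates and the proof of the main theorem. Section 5 gives consequences and examples, for bosons and for electrons with spin.

## 1. The setting and the main result

### 1.1 Some notation

Let $N=K+M$ with $K,M\ge1$. Points of $\mathbb R^{3N}$ are written $X=(X_1,\dots,X_N)=(x,y)$, with $x=(x_1,\dots,x_K)$ and $y=(y_1,\dots,y_M)$. We set $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\mathcal Fv(k)=\int e^{-ik\cdot t}v(t)\,dt$. The integral operator with kernel $h(x,y)$ is denoted $\operatorname{Op}(h)$. For a compact operator $T$ with singular values $s_j(T)$, we put $\|T\|_q^q=\sum_js_j(T)^q$. Throughout,
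$$p=\tfrac34,\qquad Q=\,]-1,1[^{\,3N}.$$

The Hamiltonian, with finitely many fixed nuclei, is
$$H=-\Delta+V,\qquad V=\sum_{i<j}\frac1{|X_i-X_j|}-\sum_{i,\nu}\frac{Z_\nu}{|X_i-R_\nu|}. \tag{1.1}$$
Let $\psi\neq0$ be a matrix-valued function with entries in $H^2(\mathbb R^{3N})$, satisfying $H\psi=E\psi$. Rows and columns are indexed by the spins of the two groups, and no symmetry is required. The function $\psi$ is continuous (Kato [K57], or Lemma 3.4 below). We assume that
$$\sum_{c\in\mathbb Z^{3N}}\|\psi\|_{L_2(c+Q)}^{p}<\infty. \tag{1.2}$$
This follows from exponential decay. It therefore holds when $E$ is a discrete eigenvalue of $H$, or of the restriction of $H$ to the permutation and spin symmetry sector of $\psi$, by the argument of Combes and Thomas [CT73].

With $\Psi=\operatorname{Op}(\psi)$ we have $\Gamma=\Psi\Psi^*$ and $\lambda_j=s_j(\Psi)^2$.

### 1.2 The coalescence symbol

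An *edge* is a pair $e=(i,j)$ with $1\le i\le K$, $1\le j\le M$. Two distinct edges are *adjacent* when they have the same $i$ or the same $j$. A *matching* $\mathfrak m$ is a set of pairwise nonadjacent edges. For a function $v$ on $\mathbb R^3$ we write
$$v^e=v(x_i-y_j),\qquad v^{\mathfrak m}=\prod_{e\in\mathfrak m}v^e,$$
and we set
$$\Sigma_{\mathfrak m}=\{X\mid x_i=y_j\text{ for all }(i,j)\in\mathfrak m\}.$$
The *pair number* of $\psi$ is
$$r=\max\{|\mathfrak m|\;:\;\psi\not\equiv0\text{ on }\Sigma_{\mathfrak m}\},\qquad 0\le r\le\min\{K,M\}. \tag{1.3}$$

Let $r\ge1$. Let $\alpha$ and $\alpha'$ run through the injective maps from $\{1,\dots,r\}$ to $\{1,\dots,K\}$ and $\{1,\dots,M\}$, respectively. Write $x_\alpha=(x_{\alpha(1)},\dots,x_{\alpha(r)})$, and let $x'$ denote the remaining $x_i$ in their natural order. Define $y_{\alpha'}$ and $y'$ similarly. For $z\in\mathbb R^{3r}$, we define the block operator
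$$P(z)=\bigl(P_{\alpha\alpha'}(z)\bigr)_{\alpha,\alpha'},\qquad P_{\alpha\alpha'}(z)\text{ has the kernel }\ (x',y')\mapsto\psi(x,y)\big|_{x_\alpha=y_{\alpha'}=z}. \tag{1.4}$$
It maps $\bigoplus_{\alpha'}L_2(dy')$ to $\bigoplus_\alpha L_2(dx')$. When no variables remain, the $L_2$-space is just the spin space. Finally, set
$$A(\psi)=c_r\int_{\mathbb R^{3r}}\|P(z)\|_p^p\,dz,\qquad c_r=\frac1{r!\,(r-1)!}\Bigl(\frac{(2\pi)^{3/4}}{6\pi^2}\Bigr)^r. \tag{1.5}$$
The integrand equals $\operatorname{tr}\bigl((P(z)P(z)^*)^{3/8}\bigr)$.

**Theorem 1.1.** *Let $\psi$ be an eigenfunction of $H$ satisfying (1.2), with pair number $r$.*

1° *If $r\ge1$, then $0<A(\psi)<\infty$, and*
$$\lambda_j\,\bigl(j/\log^{r-1}j\bigr)^{8/3}\to A(\psi)^{8/3}\quad\text{for }j\to\infty. \tag{1.6}$$

2° *If $r=0$, then $\sum_j\lambda_j^{3/8}<\infty$.*

For $K=1$ this gives (ii), up to the normalization of $\Gamma$. The proof is completed in Section 4.2.

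## 2. Spectral estimates for model operators

In this section $r\ge1$ is a fixed integer.

### 2.1 Weak Schatten classes with a logarithm

For compact $T$ and $s>0$, let $n(s;T)$ be the number of $s_j(T)>s$, and set
$$\tilde n(s;T)=\sum_j\min\{1,s_j(T)/s\}=s^{-1}\int_0^sn(u;T)\,du .$$
Then
$$n(s;T)\le\tilde n(s;T)\le s^{-q}\|T\|_q^q\quad\text{for }0<q\le1. \tag{2.1}$$
The number $\tilde n(s;T)$ is the infimum of $\operatorname{rank}T'+s^{-1}\|T-T'\|_1$ over finite rank operators $T'$. Hence it is subadditive in $T$, and by Fatou's lemma this extends to norm convergent series. The same then holds for $\|T\|_q^q$ with $q<1$ (Rotfel'd's inequality), since
$$\|T\|_q^q=q(1-q)\int_0^\infty\tilde n(s;T)s^{q-1}\,ds.$$

Let $\vartheta(s)=s^{-p}\log^{r-1}(e+s^{-p})$. One has $\vartheta(s/c)/\vartheta(s)\to c^p$ for $s\to0$, and
$$\vartheta(s/c)\le c^p\vartheta(s)\ \text{ for }c\le1,\qquad s^{-1}\int_0^s\vartheta(u)\,du\le C\vartheta(s). \tag{2.2}$$
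Define
$$\mathbf N(T)=\inf\{c>0\mid\tilde n(cs;T)\le\vartheta(s)\text{ for all }s\},\qquad \overline D(T)=\limsup_{s\to0}\frac{n(s;T)}{\vartheta(s)}.$$
We write $D(T)$ when the limit exists.

By (2.2), a bound $n(s;T)\le C\vartheta(s)$ for all $s$ implies a bound on $\mathbf N(T)$. Moreover, $\overline D(T)\le\mathbf N(T)^p$. Composition with a bounded operator $B$ multiplies $\mathbf N$ and $\overline D^{1/p}$ by at most $\|B\|$. Ky Fan's inequality
$$n(s+s';T+T')\le n(s;T)+n(s';T')$$
gives $\overline D(T+T')\le2\overline D(T)+2\overline D(T')$. We call $T$ *negligible* when $\overline D(T)=0$.

**Lemma 2.1.**

1° *For norm convergent series, $\mathbf N(\sum_kT_k)^p\le\sum_k\mathbf N(T_k)^p$.*

2° *If $D(T_k)\to A<\infty$ and $\overline D(T-T_k)\to0$, then $D(T)=A$.*

3° *If $D(T)=A<\infty$, then $s_j(T)(j/\log^{r-1}j)^{1/p}\to A^{1/p}$.*

*Proof.* 1°. Let $c_k>\mathbf N(T_k)$ and $c^p=\sum c_k^p<\infty$. By (2.2),
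$$\tilde n\bigl(cs;\textstyle\sum T_k\bigr)\le\sum\vartheta(cs/c_k)\le\sum(c_k/c)^p\vartheta(s)=\vartheta(s).$$

2°. For $0<\varepsilon<1$,
$$n((1+\varepsilon)s;T_k)-n(\varepsilon s;T-T_k)\le n(s;T)\le n((1-\varepsilon)s;T_k)+n(\varepsilon s;T-T_k).$$
Divide by $\vartheta(s)$, and let successively $s\to0$, $k\to\infty$, $\varepsilon\to0$.

3°. For $s=(Bj^{-1}\log^{r-1}j)^{1/p}$ we have $n(s;T)/j\to A/B$. Thus for large $j$, $s_j(T)\le s$ if $B>A$, and $s_j(T)>s$ if $B<A$. ∎

Statement 2° is the perturbation principle of [G14, Lemma 2.4], with a logarithm included.

### 2.2 Matrix operators with permutations

Let $\mathbb T=\mathbb R/\ell\mathbb Z$ and $\Lambda=(2\pi/\ell)\mathbb Z^3$. For $\xi=(\xi_1,\dots,\xi_r)\in\Lambda^r$, set
$$w(\xi)=\prod_i\langle\xi_i\rangle^{-4},\qquad|\xi|_-=\min_i|\xi_i|,\qquad\gamma_r=\frac{(6\pi^2)^{-r}}{(r-1)!}.$$
Let $W$ be the Fourier multiplier on $\mathbb T^{3r}$ with symbol $w$.

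**Lemma 2.2.** *For $s\to0$,*
$$\#\{\xi\in\Lambda^r\mid w(\xi)>s\}\sim\gamma_r\ell^{3r}\vartheta(s). \tag{2.3}$$
*A multiplier with symbol $\epsilon(\xi)w(\xi)$ is negligible if $\epsilon$ is bounded and tends to $0$ for $|\xi|_-\to\infty$.*

*Proof.* Let $\nu_r(u)$ be the number of $\xi$ with $\prod\langle\xi_i\rangle^3<u$. Then $\nu_1(u)\sim au$ with $a=\ell^3/(6\pi^2)$, and
$$\nu_r(u)=\sum_{k\in\Lambda}\nu_{r-1}(u/\langle k\rangle^3).$$
For fixed $B$, the terms with $\langle k\rangle^3>u/B$ contribute $O(u)$. For $r\ge2$, partial summation gives
$$\sum_{\langle k\rangle^3\le u/B}\langle k\rangle^{-3}\log^{r-2}(u/\langle k\rangle^3)\sim\frac{a\log^{r-1}u}{r-1}.$$
By induction, $\nu_r(u)\sim a^ru\log^{r-1}u/(r-1)!$. Taking $u=s^{-p}$ gives (2.3).

For fixed $R$, the points with $|\xi|_-\le R$ contribute only $O(\nu_{r-1}(u))$, where $\nu_0=1$. Since $|\epsilon|$ is arbitrarily small on the other points when $R$ is large, the last assertion follows. ∎

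In particular, the commutator of $W$ with a trigonometric polynomial is negligible.

For a permutation $\sigma\in S_r$, write $z_\sigma=(z_{\sigma(1)},\dots,z_{\sigma(r)})$; then $(z_\sigma)_\tau=z_{\sigma\tau}$. Let $b_\sigma$ be trigonometric polynomials on $\mathbb T^{3r}$ whose values are rectangular matrices of a fixed size. Define
$$(\mathcal Bu)(z)=\sum_\sigma b_\sigma(z)u(z_\sigma),\qquad\mathbf b(z)=\bigl(b_{\sigma^{-1}\tau}(z_\sigma)\bigr)_{\sigma,\tau\in S_r}. \tag{2.4}$$
The matrix $\mathbf b(z)$ takes $(u(z_\tau))_\tau$ to $((\mathcal Bu)(z_\sigma))_\sigma$.

**Proposition 2.3.** *One has*
$$D(W\mathcal B)=\frac{\gamma_r}{r!}\int_{\mathbb T^{3r}}\|\mathbf b(z)\|_p^p\,dz.$$

*Proof.* Let $R\in\mathbb N$. Each frequency can be written uniquely as $\xi=R\zeta+\rho$, with $\zeta\in\Lambda^r$ and $\rho$ in the box $(2\pi/\ell)\{0,\dots,R-1\}^{3r}$. Let $W_R$ have the symbol $w(R\zeta)$. By Lemma 2.2, $W-W_R$ is negligible. By (2.3) with $\ell/R$ in place of $\ell$,
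$$\#\{\zeta\mid w(R\zeta)>s\}\sim\gamma_r(\ell/R)^{3r}\vartheta(s). \tag{2.5}$$

Multiplication by $e^{i\eta\cdot z}$ shifts frequencies by $\eta$. Let $\mathcal B_R$ be obtained from $\mathcal B$ by replacing each such shift by the cyclic shift of $\rho$ within the box, leaving $\zeta$ fixed. The norm of $\mathcal B_R$ is bounded in $R$. The range of $\mathcal B-\mathcal B_R$ involves only the $O(R^{3r-1})$ values of $\rho$ within a fixed distance of the boundary of the box. Hence by (2.5),
$$\overline D(W\mathcal B-W_R\mathcal B_R)\le C/R.$$

Let $\hat u(\xi)$ denote the Fourier coefficients of $u$. For $z$ in the grid $((\ell/R)\mathbb Z/\ell\mathbb Z)^{3r}$, set
$$\tilde u(\zeta,z)=\sum_\rho e^{i\rho\cdot z}\hat u(R\zeta+\rho).$$
The map $u\mapsto\tilde u$ is a multiple of a unitary map. It turns $W_R\mathcal B_R$ into
$$\tilde u\mapsto w(R\zeta)\sum_\sigma b_\sigma(z)\tilde u(\zeta_\sigma,z_\sigma).$$
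This is a direct sum over the $S_r$-orbits of the pairs $(\zeta,z)$. When $z_1,\dots,z_r$ are distinct, the orbit has $r!$ elements and the summand is $w(R\zeta)\mathbf b(z)$. Let $T_R$ be the sum of these summands. There are only $O(R^{3r-3})$ other grid points, so $\overline D(W\mathcal B-T_R)\le C/R$. By (2.5),
$$D(T_R)=\frac{\gamma_r}{r!}(\ell/R)^{3r}\sum_z\|\mathbf b(z)\|_p^p,$$
where the sum is over the grid points with distinct components. These Riemann sums converge to the asserted integral, and Lemma 2.1 2° applies. ∎

### 2.3 Kernels with singularities along matchings

Now let $r\le\min\{K,M\}$. Let $\mathcal P$ be the space of functions on $\mathbb T^{3N}$ of the form
$$\phi=\sum_ku_k(x)v_k(y),\qquad u_k,v_k\text{ continuous},\qquad\sum_k(\|u_k\|_\infty\|v_k\|_\infty)^p<\infty. \tag{2.6}$$
The infimum of the last sum is denoted $|\phi|^p$. Trigonometric polynomials are dense in $\mathcal P$. Matrix-valued functions are treated entry by entry.

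**Theorem 2.4.** *Let $\kappa$ be a continuous function on $\mathbb T^3$ with $\langle k\rangle^4\int_{\mathbb T^3}e^{-ik\cdot t}\kappa(t)\,dt\to1$ for $k\to\infty$ in $\Lambda$. Let*
$$T=\operatorname{Op}\Bigl(\sum_{|\mathfrak m|\le r}\kappa^{\mathfrak m}\phi_{\mathfrak m}\Bigr),\qquad\phi_{\mathfrak m}\in\mathcal P .$$
*Modulo negligible operators, $T$ is independent of the choice of $\kappa$ and of the terms with $|\mathfrak m|<r$. Moreover,*
$$D(T)=\frac{\gamma_r}{r!}\int_{\mathbb T^{3r}}\|P(z)\|_p^p\,dz. \tag{2.7}$$
*Here $P_{\alpha\alpha'}(z)$ is defined as in (1.4), with $\psi$ replaced by $\phi_{\mathfrak m}$ for $\mathfrak m=\{(\alpha(i),\alpha'(i))\}_{i\le r}$.*

*Proof.* Up to a constant factor, the singular values of $\operatorname{Op}(\kappa^{\mathfrak m})$ are the moduli of the products of $|\mathfrak m|$ Fourier coefficients of $\kappa$. By Lemma 2.2, this operator has finite $\mathbf N$. It is negligible if $|\mathfrak m|<r$, and it changes by a negligible operator when $\kappa$ is changed. For $\phi$ as in (2.6),
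$$\operatorname{Op}(\kappa^{\mathfrak m}\phi)=\sum_ku_k\operatorname{Op}(\kappa^{\mathfrak m})v_k.$$
Lemma 2.1 1° now gives $\mathbf N(\operatorname{Op}(\kappa^{\mathfrak m}\phi))\le C|\phi|$, and also the first assertion.

Each product $u_kv_k$ contributes operators of rank at most one to the blocks of $P(z)$. Therefore $\|P(z)\|_p^p\le C\sum|\phi_{\mathfrak m}|^p$. In view of Lemma 2.1 2°, it suffices to prove (2.7) when the $\phi_{\mathfrak m}$ are trigonometric polynomials, only $|\mathfrak m|=r$ occurs, and $\kappa$ is the convolution kernel of $(1-\Delta)^{-2}$.

Let $R_0$ bound the frequencies of the $\phi_{\mathfrak m}$ in each particle variable. Let $\mathcal E$ and $\mathcal E'$ be the finite dimensional spaces of vector-valued trigonometric polynomials in $x'$ and $y'$, respectively, with this frequency bound. The blocks of $P(z)$ map into $\mathcal E$ and vanish on $(\mathcal E')^\perp$.

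For an $r$-element subset $I$ of $\{1,\dots,K\}$, let $\alpha_I$ be its increasing enumeration. Define the isometry
$$J_I\colon L_2(\mathbb T^{3r};\mathcal E)\to L_2(dx),\qquad(J_Iu)(x)=u(x_{\alpha_I})(x').$$
Define $\alpha'_{I'}$ and $J'_{I'}$ in the same way on the $y$-side.

Each matching with $r$ edges comes from exactly one pair $(\alpha,\alpha')=(\alpha_I,\alpha'_{I'}\sigma^{-1})$. Expand $\phi_{\mathfrak m}$ in exponentials of $x_\alpha$, and commute these to the right of the convolution $W$. This replaces $x_\alpha$ by $y_{\alpha'}$ in $\phi_{\mathfrak m}$, with a negligible error. Since $y_{\alpha'}=z$ means $y_{\alpha'_{I'}}=z_\sigma$, we find that, modulo negligible operators,
$$T=JW\mathcal BJ'^*,\qquad b_\sigma(z)=\bigl(P_{\alpha_I,\,\alpha'_{I'}\sigma^{-1}}(z)\bigr)_{I,I'}. \tag{2.8}$$
Here $J$ and $J'$ are the rows $(J_I)$ and $(J'_{I'})$, and $\mathcal B$ is as in (2.4).

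Let $\Pi$ be the projection onto the frequencies with $|\xi|_->R_0$. By Lemma 2.2, $W\mathcal B-\Pi W\mathcal B\Pi$ is negligible. If $i\in I\setminus\tilde I$, the frequencies in $x_i$ exceed $R_0$ in the range of $J_I\Pi$, and are at most $R_0$ in the range of $J_{\tilde I}$. These ranges are therefore orthogonal. Thus $J$, and likewise $J'$, is isometric on the range of $\Pi$, and $D(T)=D(W\mathcal B)$.

Finally, $P_{\alpha\sigma,\alpha'\sigma}(z_\sigma)=P_{\alpha\alpha'}(z)$. So the entry of $\mathbf b(z)$ with indices $(I,\sigma)$, $(I',\tau)$ is $P_{\alpha_I\sigma^{-1},\,\alpha'_{I'}\tau^{-1}}(z)$. Hence $\mathbf b(z)$ has the same nonzero singular values as $P(z)$, and Proposition 2.3 gives (2.7). ∎

Formula (2.8) plays the role of the finite Laguerre sections in the proof of [G14, Theorem 4.3].

## 3. Separation of variables in the wave function

### 3.1 Spaces of sums of products

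In this section the period is $2\pi$ and functions are scalar. For $h=\sum_\zeta\hat h(\zeta)e^{i\zeta\cdot X}$, where $\zeta=(\xi,\eta)\in\mathbb Z^{3K}\times\mathbb Z^{3M}$, set
$$\|h\|_{(m)}=\sum_\zeta\langle\zeta\rangle^m|\hat h(\zeta)|,\qquad m\in\mathbb R.$$
We call $h$ a *product* when $\hat h(\xi,\eta)=\hat u(\xi)\hat v(\eta)$.

**Definition 3.1.** *Let $\beta\ge0$, and let $q=q(\beta)$ be given by $1/q=1+\beta/3$. The space $\mathcal A^m_\beta$ consists of the sums $h=\sum_kh_k$ of products with $\sum_k\|h_k\|_{(m)}^q<\infty$. The infimum of the latter sum is denoted $\|h\|_{m,\beta}^q$.*

The value $\beta=1$ corresponds to $q=p$. The quasinorm increases with $m$ and $\beta$, and $\|h\|_{m,0}=\|h\|_{(m)}$. Its $q$-th power is countably subadditive, and $\|\cdot\|_{0,\beta}$ is submultiplicative. By Rotfel'd's inequality,
$$\|\operatorname{Op}(h)\|_q\le C\|h\|_{0,\beta}. \tag{3.1}$$
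By Hölder's inequality, a sum of $n$ products satisfies
$$\Bigl\|\sum_{k=1}^nh_k\Bigr\|_{m,\beta}\le n^{\beta/3}\sum_{k=1}^n\|h_k\|_{(m)}. \tag{3.2}$$

Multiplication operators below are defined by convolution of Fourier coefficients. This agrees with the pointwise product when both factors are in $L_2$. The convolutions that occur converge absolutely, so it suffices to estimate the operators on products.

**Lemma 3.2.**

1° *Smooth periodic functions act boundedly on $\mathcal A^m_\beta$. First derivatives map $\mathcal A^m_\beta$ to $\mathcal A^{m-1}_\beta$.*

2° *$(1-\Delta)^{-1}$ is bounded from $\mathcal A^m_\beta$ to $\mathcal A^{m'}_\beta$ when $m'<m+2$.*

3° *$\mathcal A^m_\beta\subset\mathcal A^{m'}_{\beta'}$ continuously, when $\beta'>\beta$ and $m-m'>K(\beta'-\beta)$.*

*Proof.* 1°. Derivatives and exponentials preserve products. Multiplication by $e^{i\zeta\cdot X}$ increases $\|\cdot\|_{(m)}$ by at most a factor $C\langle\zeta\rangle^{|m|}$. The Fourier coefficients of a smooth function decrease rapidly, so the assertion follows.

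2°. The set $D_j$ where $2^j\le\max\{\langle\xi\rangle,\langle\eta\rangle\}<2^{j+1}$ is a disjoint union of two Cartesian products. With $B=8\cdot4^j$, put
$$a(\xi)=\tfrac12-\langle\xi\rangle^2/B,\qquad a'(\eta)=\tfrac12-|\eta|^2/B.$$
On $D_j$ these are nonnegative, and $a+a'=1-\langle\zeta\rangle^2/B\le\frac78$. Hence on $D_j$,
$$\langle\zeta\rangle^{-2}=B^{-1}\sum_{n\ge0}\sum_{i=0}^n\binom ni a(\xi)^ia'(\eta)^{n-i},$$
and each term of the double sum lies between $0$ and $(7/8)^n$. For a product $h$, this represents $(1-\Delta)^{-1}h$ by two products for each $(j,n,i)$. Their $(m')$-norms are at most $C2^{j(m'-m-2)}(7/8)^n\|h\|_{(m)}$, and the $q$-th powers of these bounds are summable.

3°. Let $h=\sum h_k$, with $\|h_k\|_{(m)}$ nonincreasing and $\sum\|h_k\|_{(m)}^q\le1$. Let $\Pi_j$ be the projection onto $2^j\le\langle\xi\rangle<2^{j+1}$, and set $n=2^{3Kj}$. The projection preserves products, and
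$$\|\Pi_jh'\|_{(m')}\le2^{-j(m-m')}\|h'\|_{(m)}\quad\text{for all }h'.$$
By Hölder's inequality,
$$\Bigl\|\Pi_j\sum_{k\le n}h_k\Bigr\|_{m',\beta'}\le2^{-j(m-m')}n^{(\beta'-\beta)/3}. \tag{3.3}$$
The tail $h'=\sum_{k>n}h_k$ satisfies $\|h'\|_{(m)}\le\|h_n\|_{(m)}^{1-q}\le n^{-\beta/3}$.

We expand $\Pi_jh'$ anew, as a sum of $O(n)$ products $e^{i\xi\cdot x}v_\xi(y)$. These have disjoint Fourier supports, so their $(m')$-norms add up to $\|\Pi_jh'\|_{(m')}$. By (3.2), $\Pi_jh'$ also obeys the bound (3.3), up to a constant. This bound equals $2^{-j(m-m'-K(\beta'-\beta))}$, and we can sum over $j$. ∎

Statement 3° exchanges smoothness for better summability, at a rate depending on the dimension. The differential equation will restore the smoothness, so the exchange can be repeated. For this reason the dimension does not enter the final exponent.

### 3.2 Singular coefficients

**Lemma 3.3.** *Let $0\le\beta\le1$. Multiplication by $b$ has the following bounds, uniformly over the indicated functions $b$.*

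1° *Let $b=v(x_i-y_j)$ with $|\hat v(k)|\le\langle k\rangle^{-3}$. Then $b\colon\mathcal A^m_\beta\to\mathcal A^{m'}_\beta$ for $-1\le m\le0$ and $m'<m-\beta$.*

2° *Let $b=\sum_{k\in\mathbb Z^3}e^{ik\cdot x_i}c_k(y)$ with $\|c_k\|_{(0)}\le\langle k\rangle^{-3}\log(2+|k|)$. Then $b\colon\mathcal A^0_\beta\to\mathcal A^{-3/2}_\beta$. The same holds with $x$ and $y$ interchanged.*

3° *Let $b=v(X_i)$ or $b=v(X_i-X_j)$, with $|\hat v(k)|\le\langle k\rangle^{-2}$. Then*
$$\|\langle\zeta\rangle^{-3/2}\widehat{bh}\|_{\ell_\varrho}\le C\|\hat h\|_{\ell_\varrho}\quad\text{for }1\le\varrho\le2. \tag{3.4}$$
*If in addition $b$ depends only on $x$ or only on $y$, then $b\colon\mathcal A^0_\beta\to\mathcal A^{-3/2}_\beta$.*

*Proof.* Let $B_l=\{k\in\mathbb Z^3\mid2^l\le\langle k\rangle<2^{l+1}\}$. It has $O(8^l)$ elements. For $-3<m'\le0$, uniformly in $k_0$,
$$8^{-l}\sum_{k\in B_l}\langle k_0+k\rangle^{m'}\le C2^{lm'}. \tag{3.5}$$

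1°. We may assume $m'>-3$. Let $\tilde k\in\mathbb Z^{3N}$ be the frequency of $e^{ik\cdot(x_i-y_j)}$. Then
$$8^{-l}\sum_{k\in B_l}\langle\zeta+\tilde k\rangle^{m'}\le C(2^l+\langle\zeta\rangle)^{m'}\le C2^{l(m'-m)}\langle\zeta\rangle^m.$$
The first inequality is clear if $|\zeta|\ge2^{l+3}$. Otherwise it follows from (3.5) and $\langle\zeta+\tilde k\rangle\ge\langle\xi_i+k\rangle$. The second inequality uses $m'<m\le0$.

For a product $h$, the functions $\hat v(k)e^{i\tilde k\cdot X}h$ with $k\in B_l$ are products. The sum of their $(m')$-norms is thus at most $C2^{l(m'-m)}\|h\|_{(m)}$. By (3.2), their sum has $\mathcal A^{m'}_\beta$-quasinorm at most $C2^{l(\beta+m'-m)}\|h\|_{(m)}$. We can now sum over $l$.

2°. For a product $h$, the function $e^{ik\cdot x_i}c_kh$ is a product, with $(-\frac32)$-norm at most
$$\|c_k\|_{(0)}\sum_\zeta\langle\xi_i+k\rangle^{-3/2}|\hat h(\zeta)|.$$
By (3.5) and (3.2), the sum over $B_l$ has quasinorm at most $C(1+l)2^{l(\beta-3/2)}\|h\|_{(0)}$. Again we can sum over $l$.

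3°. The convolution acts along the cosets of a three-dimensional sublattice, each parametrized by $\zeta_i$. Moreover, $\langle\zeta\rangle\ge\langle\zeta_i\rangle$. Since $\hat v\in\ell_{5/3}$, Young's inequality shows that on each coset the convolution maps $\ell_\varrho$ to $\ell_{\varrho_1}$, where $1/\varrho_1=1/\varrho-2/5$. Since $\langle\cdot\rangle^{-3/2}\in\ell_{5/2}(\mathbb Z^3)$, Hölder's inequality gives (3.4). For the last statement, take $\varrho=1$ and note that $b$ preserves products. ∎

### 3.3 The regularity theorem

We consider one entry of $\psi$. Let
$$f(t)=\tfrac14(1-e^{-|t|}),\qquad F=\sum_ef^e,\qquad\phi=e^{-F}\psi. \tag{3.6}$$
Here $\mathcal F(f-\frac14)=-2\pi\langle k\rangle^{-4}$. Hence $U=|t|^{-1}-2\Delta f$ has the Fourier transform $4\pi(|k|^{-2}-|k|^2\langle k\rangle^{-4})$, which is $O(|k|^{-4})$ at infinity.

Write $V=V_1(x)+V_2(y)+\sum_{i,j}|x_i-y_j|^{-1}$. Both $e^{-F}$ and $\psi$ are in $H^2_{\rm loc}$, so the product rule applies and gives
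$$-\Delta\phi=\mathcal L\phi,\qquad\mathcal L=2\nabla F\cdot\nabla+|\nabla F|^2-\sum_eU^e-V_1-V_2+E. \tag{3.7}$$

We localize as follows. For $\chi\in C_0^\infty(Q)$ and $c\in\mathbb Z^{3N}$, let $\chi_c=\chi(\cdot-c)$. Functions supported in $c+Q$ are identified with their periodic extensions. Fix $\theta\in C_0^\infty(]-3,3[^3)$ equal to $1$ on $[-2,2]^3$. In a coefficient $v(X_i-X_j)$ or $v(X_i)$, we replace $v$ by the periodic extension of $\theta(\cdot-t_0)v$, with $t_0=c_i-c_j$ or $t_0=c_i$, respectively. This changes nothing on $c+Q$. The Fourier coefficients of the new function satisfy
$$|\hat v(k)|\le C\bigl(|\mathcal F\theta|*|\mathcal Fv|\bigr)(k), \tag{3.8}$$
uniformly in $c$. They are therefore $O(\langle k\rangle^{-2})$ for the Coulomb terms, $O(\langle k\rangle^{-3})$ for $\nabla f$, and $O(\langle k\rangle^{-4})$ for $f$ and $U$.

Our starting point is a local, weaker form of the result of [Y25].

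**Lemma 3.4.** *For each $\chi\in C_0^\infty(Q)$ one has $\|\chi_c\psi\|_{(1/2)}\le C\|\psi\|_{L_2(c+Q)}$, with $C$ independent of $c$.*

*Proof.* Let $\tilde\chi\in C_0^\infty(Q)$ equal $1$ near $\operatorname{supp}\chi$, and let $h=\tilde\chi_c\psi$. Then
$$(1-\Delta)(\chi_c\psi)=(\chi_c+\Delta\chi_c)h-2\operatorname{div}(h\nabla\chi_c)+\chi_c(E-V)h. \tag{3.9}$$
By (3.4), the $\ell_\varrho$-norm of $\langle\zeta\rangle^{1/2}\widehat{\chi_c\psi}$ is at most $C\|\hat h\|_{\ell_\varrho}$ for $1\le\varrho\le2$. Since $\langle\zeta\rangle^{-1/2}\in\ell_{7N}$, this also bounds $\widehat{\chi_c\psi}$ in $\ell_{\varrho'}$, where $1/\varrho'=\min\{1,1/\varrho+1/(7N)\}$.

Starting from $\varrho=2$ and using nested cutoff functions, we reach $\varrho=1$ in finitely many steps. One more step gives the assertion. ∎

**Theorem 3.5.** *Let $\beta_1=1+1/(20K)$. For each $\chi\in C_0^\infty(Q)$,*
$$\|\chi_c\phi\|_{(1/3)}+\|\chi_c\phi\|_{0,\beta_1}\le C\|\psi\|_{L_2(c+Q)}, \tag{3.10}$$
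*with $C$ independent of $c$.*

*Proof.* Call $(m,\beta)$ *admissible* if $\|\chi_c\phi\|_{m,\beta}\le C_\chi\|\psi\|_{L_2(c+Q)}$ for all $\chi$ and $c$. The periodized $F$ has bounded $(0)$-norm, and hence so has $e^{-F}$. Thus $(0,0)$ is admissible, by Lemma 3.4.

Let $(m,\beta)$ be admissible, with $0\le m<\frac12$ and $0\le\beta<1$. We use (3.9) with $\psi$ replaced by $\phi$ and $E-V$ replaced by $\mathcal L$, so that $h=\tilde\chi_c\phi$. The terms on the right are of four kinds.

- The terms with smooth coefficients lie in $\mathcal A^{m-1}_\beta$, by Lemma 3.2 1°.
- The term $\nabla F\cdot\nabla h$ lies in $\mathcal A^{m'}_\beta$ for all $m'<m-1-\beta$, by Lemma 3.3 1°.
- The terms $V_1h$ and $V_2h$ lie in $\mathcal A_\beta^{-3/2}$, by Lemma 3.3 3°.
- The terms $U^eh$ and $|\nabla F|^2h$ lie in $\mathcal A_\beta^{-3/2}$, by Lemma 3.3 2°.

To verify the last point, note that $|\nabla F|^2$ is a sum of terms $\nabla f(x_i-y_j)\cdot\nabla f(x_i-y_{j'})$ and of similar terms with a common $y_j$. Expand each in a Fourier series in the common variable. The $k$-th coefficient has $(0)$-norm at most
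$$C\sum_{k'}\langle k'\rangle^{-3}\langle k-k'\rangle^{-3}\le C\langle k\rangle^{-3}\log(2+|k|).$$

All these bounds are uniform in $c$. By Lemma 3.2 2°, $(m',\beta)$ is admissible for every $m'<\min\{m+1-\beta,\frac12\}$. Since $1-\beta>0$, finitely many repetitions show that
$$(0,\beta)\text{ admissible},\ \beta<1\quad\Longrightarrow\quad(\tfrac13,\beta)\text{ admissible}. \tag{3.11}$$
By Lemma 3.2 3°, $(0,\beta')$ is then admissible for all $\beta'<\beta+1/(3K)$.

Apply this successively with $\beta=i/(4K)$, $i=0,\dots,4K-1$. The first step gives the first estimate in (3.10). The last step gives all $\beta'<1+1/(12K)$, in particular $\beta_1$. ∎

## 4. Spectral estimates for the density matrices

### 4.1 Upper estimates

Let $g=e^f$, so that $\psi=\phi\prod_eg^e$ and $g(0)=1$. Choose a smooth radial function $\omega$, supported in the unit ball and equal to $1$ near $0$. Set
$$g_{>L}=(g-1)\,\omega(2^L\cdot),\qquad g_{\le L}=g-g_{>L},$$
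$$g_0=g_{\le0},\qquad g_l=g_{>l-1}-g_{>l}\quad(l\ge1).$$
The functions $g_{\le L}$ are smooth with bounded derivatives, and they converge uniformly to $g$. For $l\ge1$, $g_l$ is supported in the unit ball, and $g_l(t)=2^{-l}\omega_l(2^lt)$ with $\omega_l$ in a bounded subset of $C_0^\infty(\mathbb R^3)$. After periodization we therefore have, for every $n$,
$$|\hat g_l(k)|\le C_n2^{-4l}\langle2^{-l}k\rangle^{-n}\qquad(l\ge0). \tag{4.1}$$
Likewise, by (3.8) and the $L_1$-bounds on $\mathcal Fg_l$ and $\nabla\mathcal Fg_l$,
$$\|(e^{ik\cdot t}-1)g_l\|_{(0)}\le C2^{-l}\min\{1,2^{-l}|k|\}\qquad(l\ge1,\ k\in\mathbb Z^3). \tag{4.2}$$

For a family $\mathbf l=(l_e)$ of nonnegative integers indexed by the edges, put
$$G_{\mathbf l}=\prod_eg_{l_e}^e,\qquad|\mathbf l|=\sum_el_e.$$
Let $d(\mathbf l)$ be the least integer $d\ge0$ such that $\{e\mid l_e>d\}$ is a matching with at most $r$ edges. Here $r$ is the pair number (1.3). Fix $\chi\in C_0^\infty(Q)$. Then, with convergence in norm,
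$$\operatorname{Op}(\chi_c\psi)=\sum_{\mathbf l}T_{\mathbf l},\qquad T_{\mathbf l}=\operatorname{Op}(G_{\mathbf l}\chi_c\phi). \tag{4.3}$$

**Lemma 4.1.** *For $0<\beta<\beta_1$ and $q=q(\beta)$, there is a $\delta>0$ such that*
$$\|T_{\mathbf l}\|_q\le C\,2^{(\beta-1)|\mathbf l|-\delta d(\mathbf l)}\|\psi\|_{L_2(c+Q)}, \tag{4.4}$$
*uniformly in $\mathbf l$ and $c$.*

*Proof.* We treat one entry, normalize so that $\|\psi\|_{L_2(c+Q)}=1$, and put $h=\chi_c\phi$. The Fourier series of $g_l^e$ is a sum of products. By (4.1),
$$\|g_l^e\|_{0,\beta}\le C2^{-4l+3l/q}=C2^{(\beta-1)l}.$$
With (3.1) and (3.10) this gives
$$\|T_{\mathbf l}\|_q\le C2^{(\beta-1)|\mathbf l|}\quad\text{for }0\le\beta\le\beta_1. \tag{4.5}$$

Let $d=d(\mathbf l)\ge1$. We show that (4.5) holds with an extra factor $2^{-d/3}$ at one of the two endpoints. This implies (4.4), since $\log\|T\|_q$ is convex in $1/q$, and $1/q$ is affine in $\beta$. By the definition of $d$, the set $\{e\mid l_e\ge d\}$ contains two adjacent edges or a matching with $r+1$ edges.

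*Case 1: two adjacent edges.* Let them be $(i,j)$ and $(i,j')$, with indices $l\ge l'\ge d$; a common $y_j$ is treated in the same way. Write
$$g_l(x_i-y_j)g_{l'}(x_i-y_{j'})=\sum_ke^{ik\cdot x_i}c_k(y).$$
By (4.1) and Peetre's inequality, $\|c_k\|_{(0)}\le C_n2^{-l'}2^{-4l}\langle2^{-l}k\rangle^{-n}$. The $\mathcal A^0_\beta$-quasinorm of this function is thus at most
$$C2^{-l'}2^{(\beta-1)l}=C2^{(\beta-1)(l+l')}2^{-\beta l'}.$$
This gives the extra factor at $\beta=\beta_1$.

*Case 2: a matching $\mathfrak m$ with $r+1$ edges.* By (1.3), $\phi=0$ on $\Sigma_{\mathfrak m}$. We may assume $T_{\mathbf l}\ne0$. Then for $(i,j)\in\mathfrak m$ we have $|x_i-y_j|\le1$ somewhere in $c+Q$. The coordinates of $x_i-y_j$ therefore lie in $]-5,5[$ throughout the cube, and $5<2\pi$. Consequently, the periodic extension of $h$ also vanishes on $\Sigma_{\mathfrak m}$.

Let $X^*$ be obtained from $X$ by replacing $x_i$ by $y_j$ for $(i,j)\in\mathfrak m$. Then
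$$h(X)=h(X)-h(X^*)=\sum_\zeta\hat h(\zeta)e^{i\zeta\cdot X^*}\Bigl(\prod_{(i,j)\in\mathfrak m}e^{i\xi_i\cdot(x_i-y_j)}-1\Bigr).$$
The last factor is a sum of $r+1$ terms, each an exponential times one of the functions $e^{i\xi_i\cdot(x_i-y_j)}-1$. By (4.2) and the inequality $\min\{1,u\}\le u^{1/3}$,
$$\|G_{\mathbf l}h\|_{(0)}\le C2^{-|\mathbf l|}2^{-d/3}\|h\|_{(1/3)}.$$
In view of (3.1) and (3.10), this gives the extra factor at $\beta=0$. ∎

**Theorem 4.2.** *The following estimates hold with $C$ independent of $c$.*

1° *If $r\ge1$, then $\mathbf N(\operatorname{Op}(\chi_c\psi))\le C\|\psi\|_{L_2(c+Q)}$. Moreover,*
$$\overline D\Bigl(\sum_{d(\mathbf l)>L}T_{\mathbf l}\Bigr)\to0\quad\text{for }L\to\infty. \tag{4.6}$$

2° *If $r=0$, then $\|\operatorname{Op}(\chi_c\psi)\|_p\le C\|\psi\|_{L_2(c+Q)}$.*

*Proof.* Normalize as before.

1°. We use Lemma 4.1 with one value of $\beta$ on each side of $1$, corresponding to exponents $q_1<p<q_2$. Note that $(\beta-1)q=4(p-q)$. By (2.1), for $|\mathbf l|=n$ and $d(\mathbf l)=d$,
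$$\tilde n(s;T_{\mathbf l})\le C2^{-\delta'd}\,s^{-p}\min_{q\in\{q_1,q_2\}}(16^ns)^{p-q},$$
with some $\delta'>0$.

At most $r$ entries of such an $\mathbf l$ exceed $d$. So there are at most $C(1+d)^{KM}(1+n)^{r-1}$ such families. The minimum above decreases geometrically in $n$ on both sides of $16^ns=1$. Summing over $n$, we obtain
$$\sum_{d(\mathbf l)=d}\tilde n(s;T_{\mathbf l})\le C(1+d)^{KM}2^{-\delta'd}\,\vartheta(s)\quad\text{for all }s>0.$$
Summation over all $d$, and over $d>L$, gives the two assertions.

2°. Here $d(\mathbf l)=\max_el_e\ge|\mathbf l|/(KM)$. Hence (4.4) with $\beta=1$ gives $\sum_{\mathbf l}\|T_{\mathbf l}\|_p^p\le C$. ∎

### 4.2 Asymptotic estimates

Choose $\chi\in C_0^\infty(Q)$ with $\sum_c\chi_c=1$. For a cutoff function $\Theta$, we define $A(\Theta\psi)$ by (1.4)–(1.5), keeping the pair number $r$ of $\psi$.

**Theorem 4.3.** *Let $r\ge1$, and let $\Theta$ be a finite sum of the $\chi_c$. Then*
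$$D(\operatorname{Op}(\Theta\psi))=A(\Theta\psi)<\infty.$$

*Proof.* The condition $d(\mathbf l)\le L$ means that $\{e\mid l_e>L\}$ is a matching with at most $r$ edges. Therefore
$$\sum_{d(\mathbf l)\le L}G_{\mathbf l}\Theta\phi=\sum_{|\mathfrak m|\le r}g_{>L}^{\mathfrak m}\,\phi_{\mathfrak m,L},\qquad\phi_{\mathfrak m,L}=\Theta\phi\prod_{e\notin\mathfrak m}g^e_{\le L}.$$
Let $\Psi_L$ be the operator with this kernel. By (4.6),
$$\overline D(\operatorname{Op}(\Theta\psi)-\Psi_L)\to0\quad\text{for }L\to\infty. \tag{4.7}$$

We place the kernels on a torus of period $\ell$. We take $\ell$ so large that the periodic extension of $g_{>L}$ agrees with $g_{>L}$ at all differences $x_i-y_j$ occurring in $\operatorname{supp}\Theta$.

The functions $\phi_{\mathfrak m,L}$ belong to $\mathcal P$. Indeed, each of their finitely many pieces lies in $\mathcal A^0_1$, by Theorem 3.5 and Lemma 3.2 1°. Multiplying the resulting expansions by cutoff functions in $x$ and in $y$, we obtain (2.6) with compactly supported factors.

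Next, write $g_{>L}(t)=a(|t|)$. Here $a$ is smooth on $[0,\infty[$, has compact support, and satisfies $a'(0)=\frac14$. Integration by parts gives
$$\mathcal Fg_{>L}(k)=\frac{4\pi}{|k|}\int_0^\infty u\,a(u)\sin(|k|u)\,du=-2\pi|k|^{-4}+O(|k|^{-5}).$$
Thus Theorem 2.4 applies with $\kappa=-g_{>L}/(2\pi)$. Let $P_L(z)$ be the symbol formed from the $\phi_{\mathfrak m,L}$. Since $(2\pi)^{pr}\gamma_r/r!=c_r$, we get
$$D(\Psi_L)=c_r\int\|P_L(z)\|_p^p\,dz. \tag{4.8}$$
The choice of $\kappa$ is immaterial in Theorem 2.4, so it also applies to differences:
$$D(\Psi_L-\Psi_{L'})=c_r\int\|P_L(z)-P_{L'}(z)\|_p^p\,dz. \tag{4.9}$$

Since $g(0)=1$, the functions $\phi_{\mathfrak m,L}$ converge uniformly to $\Theta\psi$ on $\Sigma_{\mathfrak m}$. Hence for each $z$, $P_L(z)$ converges in norm to the symbol $P(z)$ of $\Theta\psi$. By (4.7), the expression (4.9) tends to $0$ for $L,L'\to\infty$. Fatou's lemma then gives
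$$\int\|P_L(z)-P(z)\|_p^p\,dz\to0.$$
By Rotfel'd's inequality, $A(\Theta\psi)$ is finite and is the limit of (4.8). The assertion now follows from (4.7) and Lemma 2.1 2°. ∎

*Proof of Theorem 1.1.* Statement 2° follows from Theorem 4.2 2°, (1.2) and Rotfel'd's inequality.

Let $r\ge1$. By Lemma 3.4 and (1.2), $\sum_c\|\chi_c\psi\|_\infty<\infty$. So $\Psi$ and each $P(z)$ are norm convergent sums of the corresponding operators for the $\chi_c\psi$. By Theorems 4.2 and 4.3,
$$A(\chi_c\psi)=D(\operatorname{Op}(\chi_c\psi))\le\mathbf N(\operatorname{Op}(\chi_c\psi))^p\le C\|\psi\|^p_{L_2(c+Q)}.$$
Let $\Theta_R=\sum_{|c|\le R}\chi_c$. Lemma 2.1 1° and Rotfel'd's inequality give $A(\psi)<\infty$ and
$$\overline D(\Psi-\operatorname{Op}(\Theta_R\psi))+|A(\psi)-A(\Theta_R\psi)|\le C\sum_{|c|>R}\|\psi\|^p_{L_2(c+Q)}\to0.$$
By Theorem 4.3 and Lemma 2.1 2°, $D(\Psi)=A(\psi)$. Now (1.6) follows from Lemma 2.1 3°, since $\lambda_j=s_j(\Psi)^2$.

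Finally, $\psi$ is continuous, and it is nonzero at a point of some $\Sigma_{\mathfrak m}$ with $|\mathfrak m|=r$. Hence $P(z)\neq0$ on an open set, and $A(\psi)>0$. ∎

## 5. Consequences and examples

**Corollary 5.1.** *Let $\psi$ be as in Theorem 1.1, and let $\mu=\min\{K,N-K\}$.*

1° *One has $\lambda_j=O\bigl((j^{-1}\log^{\mu-1}j)^{8/3}\bigr)$.*

2° *The trace of $\Gamma^u$ is finite for all $u>\frac38$. For $u=\frac38$ it is finite if and only if $r=0$.*

3° *If $r\ge1$, the squared $L_2$-distance from $\psi$ to the kernels of rank at most $n$ is*
$$\sum_{j>n}\lambda_j\sim\tfrac35A(\psi)^{8/3}\,n^{-5/3}(\log n)^{8(r-1)/3}.$$

*Proof.* This follows from Theorem 1.1 by summation, together with Schmidt's approximation theorem for 3°. ∎

**Remark 5.2.** Let $\psi$ be symmetric or antisymmetric under permutations of the particles, spins included. Let $\Psi_z$ be the operator with kernel $\psi((z,x'),(z,y'))$. Then $P_{\alpha\alpha'}(z)=U_\alpha\Psi_zU'_{\alpha'}$ with unitary $U_\alpha$, $U'_{\alpha'}$, and so
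$$A(\psi)=c_r\Bigl(\frac{K!\,M!}{(K-r)!\,(M-r)!}\Bigr)^{3/8}\int_{\mathbb R^{3r}}\operatorname{tr}\bigl((\Psi_z\Psi_z^*)^{3/8}\bigr)\,dz.$$
For electrons, two coalescing particles must form a spin singlet. A state of total spin $S$ therefore has $r\le N/2-S$.

**Example 5.3.** Suppose that the bottom of the spectrum of $H$ on scalar functions is a discrete eigenvalue, as it is for neutral atoms. The ground state is symmetric and nonnegative, and it is positive everywhere by Harnack's inequality (cf. Simon [Si82]). Hence $r=\mu$ for every $K$. Thus neither the power nor the logarithm in Corollary 5.1 1° can be improved.

**Example 5.4.** The logarithm also occurs for electrons. Let $N=4$ and $K=2$, with one nucleus of charge $Z$, and let $\psi$ be an antisymmetric spin singlet of lowest energy. We show that $r=2$ for all large $Z$, so that
$$\lambda_j\sim(A\,j^{-1}\log j)^{8/3}\quad\text{with }A>0.$$

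After scaling, the electron repulsion is a perturbation of size $1/Z$ of the hydrogenic Hamiltonian (cf. [FG09]). The lowest singlet level of the latter is discrete. So for large $Z$ the state $\psi$ exists and satisfies (1.2).

Suppose that $r<2$ along a sequence $Z\to\infty$. A subsequence of the scaled, normalized states converges in $L_2$ to a hydrogenic singlet $\psi_0\ne0$ of lowest energy. The convergence is locally uniform, since the proof of Lemma 3.4 is uniform for bounded $E$ and bounded coupling constants. Hence $\psi_0=0$ for $x=y$.

Let $\varphi_0>0$ be the $1s$ orbital, and let $\varphi_0a_1,\dots,\varphi_0a_4$ be a basis of the second shell. Put $a=(a_1,\dots,a_4)$. The component of $\psi_0$ with spins $(\uparrow,\uparrow,\downarrow,\downarrow)$ is
$$\varphi_0(x_1)\varphi_0(x_2)\varphi_0(y_1)\varphi_0(y_2)\;B\bigl(a(x_2)-a(x_1),\,a(y_2)-a(y_1)\bigr).$$
Here $B\neq0$ is a bilinear form on $\mathbb C^4$, which is symmetric because $\psi_0$ is a singlet. The vanishing for $x=y$ gives, by polarization,
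$$B(a(t)-a(0),\,a(t')-a(0))=0\quad\text{for all }t,t'.$$
The vectors $a(t)-a(0)$ span $\mathbb C^4$, since $1,a_1,\dots,a_4$ are linearly independent. Thus $B=0$, a contradiction.
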